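\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\Dmin}{D_{\min}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ion transport with size exclusion]{Ion transport with size exclusion:
Instantaneous separation, global regularity, and exponential relaxation}
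\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poisson--Nernst--Planck system with size exclusion for any
number of ion species, with arbitrary diffusivities and charges, in any space
dimension. Its diffusion matrix drops to rank one where the solvent is
exhausted, and the regularity of its weak solutions has been open for unequal
diffusivities. For measurable initial data with a positive amount of solvent,
we prove that every weak solution leaves saturation instantaneously: the
solvent fraction is at least $\exp(-C(1+1/t))$. This rate is optimal. A
Liouville theorem then shows that every weak solution is smooth up to the
boundary for positive times, with bounds that are uniform as $t\to\infty$.
Finally, we prove that weak solutions are unique for continuous unsaturated
data, and that all weak solutions converge exponentially fast to equilibrium
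in every $C^k$ norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Nernst--Planck equations treat ions as point charges. This is
not adequate in narrow channels or near electrodes, where the ions fill a
substantial part of the volume. In the size-exclusion model of Burger,
Di~Francesco, Pietschmann and Schlake~\cite{BDPS}, and its electrostatic
version due to Burger, Schlake and Wolfram~\cite{BSW}, an ion moves only by
exchanging places with the solvent. The unknowns are the volume fractions
$u=(u_1,\dots,u_N)$ of the ions. They take values in the simplex
\[
\Sigma:=\{u\in\R^N: u_i\ge0,\ \rho\ge0\},
\qquad \rho=\rho(u):=1-\sum_{i=1}^Nu_i,
\]
where $\rho$ is the solvent fraction. States with $\rho=0$ are called
\emph{saturated}.

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected domain with smooth
boundary and outer normal $\nu$. The model reads
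\begin{subequations}\label{equ:system}
\begin{align}
&\partial_tu_i=D_i\dv\bigl(\rho\nabla u_i-u_i\nabla\rho+\rho u_iE_i\bigr)
&&\text{in }\Omega\times(0,\infty),\label{equ:ions}\\
&\bigl(\rho\nabla u_i-u_i\nabla\rho+\rho u_iE_i\bigr)\cdot\nu=0
&&\text{on }\partial\Omega\times(0,\infty),\label{equ:noflux}\\
&u(0)=\uin&&\text{in }\Omega,\label{equ:init}\\
&E_i=\nabla(q_i\phi+W_i),\quad -\lambda^2\Delta\phi=\textstyle\sum_jq_ju_j,
\quad \phi|_{\partial\Omega}=0.\label{equ:poisson}
\end{align}
\end{subequations}
Here $D_i>0$ are the diffusivities, $q_i\in\R$ are the charges, and
$\lambda>0$ is the Debye length. The potentials
$W_i\in C^\infty(\overline\Omega)$ account for permanent charges, applied
voltages and other external forces.

Global weak solutions have been constructed by entropy methods, under various
boundary conditions, in~\cite{BDPS,GJ,ZJ}. If all $D_i$ coincide, summing
\eqref{equ:ions} gives a drift--diffusion equation for $\rho$, and the
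uniqueness results of~\cite{GJ,ZJ} rest on this reduction. Much less is known
for unequal diffusivities. Strong solutions were obtained near equilibrium
in~\cite{BDPS}, and for a related model with nearly equal exchange rates
in~\cite{BBEP}. For weak--strong stability and convergence to equilibrium we
refer to~\cite{CJLL,HB}; the exponential decay in~\cite{ZJ} requires a
mobility that does not degenerate. Braukhoff, Raithel and
Zamponi~\cite{BRZ20,BRZ22} proved partial regularity for a class of entropic
cross-diffusion systems, and in \cite[Section~2.6]{BRZ20} they single out the
saturated regime of the present model as lying outside that theory. To our
knowledge, it has remained open whether large solutions of \eqref{equ:system}
can be saturated or singular at a positive time. We show that neither occurs.

Our strategy comes from the work of Soenjaya~\cite{Soe} on the
Landau--Lifshitz--Bloch equation, another quasilinear system whose mobility
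degenerates where its entropy is singular. There, the distance to saturation
obeys a scalar equation. Singular functions of this distance satisfy a
differential inequality with superlinear damping, so their possibly infinite
initial values are forgotten at once. The resulting integral bounds are
upgraded to pointwise separation, which makes the equation uniformly parabolic.

Three further ingredients are needed for \eqref{equ:system}. First, $\rho$ does
not obey a scalar equation. We replace it by a comparable function $\theta(u)$,
defined by $\sum_iu_i/(1-\theta D_i)=1$, whose differential is a left
eigenvector of the diffusion matrix. Second, the damping in~\cite{Soe} is
produced by a zeroth-order restoring term, and \eqref{equ:system} has no such
term. We work with $\log\theta$, as in Nash's lower bound~\cite{Nash}, and
obtain the damping from conservation of the solvent. Third, bounded solutions
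of uniformly parabolic systems need not be regular~\cite{SJ}, so separation
alone is not enough. We prove a Liouville theorem by descent on the dimension
of the range of an ancient solution.

The algebraic structure that we use has precedents. Families of invariant
hyperplanes define the hyperbolic systems of Temple~\cite{Tem}, and entropies
obtained by integrating over such families appear in the kinetic formulation of
chromatography~\cite{JPP}. Closest to this paper are the recent results of
Bothe~\cite{Bot1,Bot2,Bot3}, who uses the roots of a secular equation as
coordinates and obtains global strong solutions for several classes of
Maxwell--Stefan systems. Our use of such roots follows his. Those systems do
not degenerate on the boundary of the simplex, and the solutions start from
regular positive data. Here we treat a degenerate system with drift, and
arbitrary weak solutions starting from measurable data.

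For all $N$, $d$, $D_i>0$ and $q_i$, and whenever
$\int_\Omega\rho(\uin)\dx>0$, we prove the following.
\begin{enumerate}
\item Every weak solution satisfies $\rho\ge\exp(-C(1+1/t))$. This holds for
arbitrary bounded drifts $E_i$; see Theorem~\ref{thm:separation}.
\item Global weak solutions exist, and each of them is smooth on
$\overline\Omega\times(0,\infty)$; see Theorem~\ref{thm:regularity}.
\item The weak solution is unique if $\uin$ is continuous and unsaturated; see
Theorem~\ref{thm:uniqueness}.
\item Every weak solution converges exponentially fast, in all $C^k$ norms, to
the equilibrium with the same masses; see Theorem~\ref{thm:exponential}.
\end{enumerate}
We do not prove uniqueness for discontinuous or saturated data, and we do not
treat boundaries through which ions can enter or leave.

\section{The structure of the model}\label{sec:structure}

We write $\Dmin$ and $\Dmax$ for the smallest and largest diffusivity, and
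\[
m_i:=\frac1{|\Omega|}\int_\Omega\uin_i\dx,\qquad m_0:=1-\sum_{i=1}^Nm_i.
\]
Constants $c,C>0$ may always depend on $\Omega$ and on the coefficients of
\eqref{equ:system}.

Since $u$ takes values in $\Sigma$, elliptic regularity in \eqref{equ:poisson}
gives $|E_i|\le\Lambda$ for a constant $\Lambda$ that does not depend on $u$.
By the \emph{drift problem} we mean \eqref{equ:ions}--\eqref{equ:init} with
given measurable fields satisfying $|E_i|\le\Lambda$.

\subsection{Closed-simplex and thermodynamic formulations}

Equation \eqref{equ:ions} has the form
\begin{equation}\label{equ:matrix form}
\partial_tu=\dv\bigl(A(u)\nabla u+F\bigr),\qquad
(A(u)\xi)_i=D_i\Bigl(\rho\xi_i+u_i\sum_j\xi_j\Bigr),\qquad F_i=D_i\rho u_iE_i.
\end{equation}
This makes sense on all of $\Sigma$, but $A(u)$ has rank one when $\rho=0$. On
the convex sets
\[
\Sigma_\sigma:=\{u\in\Sigma:\rho\ge\sigma\},\qquad\sigma\in(0,1),
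\]
the system is uniformly parabolic in the sense of Lemma~\ref{lem:smooth entropy}.

The free energy and the chemical potentials are
\begin{equation}\label{equ:energy}
\begin{aligned}
\mathcal E(u)&:=\int_\Omega\Bigl(\sum_iu_i(\log u_i+W_i)+\rho\log\rho
+\frac{\lambda^2}2|\nabla\phi|^2\Bigr)\dx,\\
\mu_i&:=\log\frac{u_i}\rho+q_i\phi+W_i.
\end{aligned}
\end{equation}
In the interior of $\Sigma$, equation \eqref{equ:ions} becomes
$\partial_tu_i=D_i\dv(\rho u_i\nabla\mu_i)$. Smooth solutions with values in
the interior therefore satisfy
\begin{equation}\label{equ:energy identity}
\frac{\mathrm d}{\mathrm dt}\mathcal E(u)
+\sum_iD_i\int_\Omega\rho u_i|\nabla\mu_i|^2\dx=0.
\end{equation}

\subsection{Characteristic affine functions}

We call an affine function $w\colon\R^N\to\R$ \emph{characteristic}, with
parameter $\kappa>0$, if
\begin{equation}\label{equ:characteristic}
\kappa\,w'\cdot A(u)\xi=\rho\,w'\cdot\xi+w(u)\sum_j\xi_j
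\qquad\text{for all }u,\xi\in\R^N,
\end{equation}
where $w'$ is the gradient of $w$. If $\partial_tu=\dv(A(u)\nabla u)$, then
$w=w(u)$ solves the scalar equation
\begin{equation}\label{equ:scalar}
\kappa\,\partial_tw=\dv(\rho\nabla w-w\nabla\rho).
\end{equation}

\begin{lemma}\label{lem:characteristic}
The following functions are characteristic:
\begin{enumerate}[(i)]
\item $u_i$, and $u_i-su_j$ for $s\in\R$ if $D_i=D_j$, with parameter $1/D_i$;
\item for $\kappa>0$ different from all $1/D_i$, with parameter $\kappa$,
\[
w_\kappa(u):=1-\sum_i\ell_i(\kappa)u_i,\qquad
\ell_i(\kappa):=\frac1{1-\kappa D_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the definition of $A$. For (ii), put $S=\sum_j\xi_j$
and use $\kappa D_i\ell_i=\ell_i-1$. Then
\[
\kappa\,w_\kappa'\cdot A\xi=-\sum_i(\ell_i-1)(\rho\xi_i+u_iS)
=\rho\,w_\kappa'\cdot\xi-(1-w_\kappa)S+\rho S+(1-\rho)S,
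\]
which is \eqref{equ:characteristic}.
\end{proof}

\subsection{A corrected distance to saturation}

Let $\bar\kappa:=1/(2\Dmax)$, so that $1\le\ell_i\le2$ on $[0,\bar\kappa]$. For
$u\in\Sigma$, the function
\begin{equation}\label{equ:w kappa}
\kappa\mapsto w_\kappa(u)=\rho-\kappa\sum_iD_i\ell_i(\kappa)u_i
\end{equation}
equals $\rho$ at $\kappa=0$, and it is strictly decreasing on $[0,\bar\kappa]$
unless $u=0$. We define
\[
\theta(u):=\max\{\kappa\in[0,\bar\kappa]:w_\kappa(u)\ge0\}.
\]
Where $\theta<\bar\kappa$ we have $w_\theta(u)=0$, so the numbers
$\pi_i:=\ell_i(\theta)u_i\ge0$ add up to one. There we also set
\[
\beta:=\sum_iD_i\ell_i(\theta)\pi_i\in[\Dmin,2\Dmax].
\]

\begin{lemma}\label{lem:theta}
The function $\theta$ is Lipschitz on $\Sigma$, and
\begin{equation}\label{equ:theta rho}
\bar\kappa\rho\le\theta\le\rho/\Dmin.
\end{equation}
On $\{\theta<\bar\kappa\}$ it is smooth, and
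\begin{gather}
\Dmin(\kappa-\theta)\le-w_\kappa\le2\Dmax(\kappa-\theta)
\qquad\text{for }\theta\le\kappa\le\bar\kappa,\label{equ:w bounds}\\
\theta\,\ell(\theta)\cdot A(u)\xi=-\rho\beta\,\theta'(u)\cdot\xi
\qquad\text{for }\xi\in\R^N.\label{equ:left eigenvector}
\end{gather}
\end{lemma}

\begin{proof}
On the convex set $\Sigma\cap\{w_{\bar\kappa}\le0\}$, the function $\theta$ is
the root of $w_\theta(u)=0$, and $\partial_\kappa w_\kappa=-\beta$ at this root.
By the implicit function theorem, $\theta$ is smooth there, with bounded
gradient $\theta'=-\ell(\theta)/\beta$. On $\{w_{\bar\kappa}\ge0\}$ it equals
$\bar\kappa$. Hence $\theta$ is Lipschitz. Identity
\eqref{equ:left eigenvector} is \eqref{equ:characteristic} for $w=w_\kappa$ at
$\kappa=\theta(u)$. The bounds \eqref{equ:w bounds} follow from
\[
-w_\kappa=\sum_i\bigl(\ell_i(\kappa)-\ell_i(\theta)\bigr)u_i
=(\kappa-\theta)\sum_iD_i\ell_i(\kappa)\pi_i.
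\]
If $\theta<\bar\kappa$, then \eqref{equ:w kappa} gives
$\rho=\theta\sum_iD_i\pi_i$, which implies \eqref{equ:theta rho}. If
$\theta=\bar\kappa$, then $w:=w_{\bar\kappa}(u)\in[0,1]$ and
$1\ge\rho\ge w+\bar\kappa\Dmin(1-w)\ge\bar\kappa\Dmin$, so
\eqref{equ:theta rho} holds again.
\end{proof}

\section{Instantaneous separation from saturation}\label{sec:separation}

In this section we work with the drift problem. We first derive an integral
bound for $\log\theta$ that does not involve its initial value, and then
convert it into a pointwise bound.

\subsection{Weak solutions and the separation theorem}

\begin{definition}\label{def:weak}
Let $\uin\colon\Omega\to\Sigma$ be measurable and let $T\in(0,\infty]$. A
measurable function $u\colon\Omega\times(0,T)\to\Sigma$ is a \emph{weak
solution} of the drift problem if, for every $T'<T$,
\begin{enumerate}[(i)]
\item $\rho$ and $\rho u_i$ belong to $L^2(0,T';H^1(\Omega))$;
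\item $u_i\in H^1(0,T';H^1(\Omega)')$ and $u(0)=\uin$;
\item for every $\psi\in H^1(\Omega)$ and a.e.\ $t$,
\[
\langle\partial_tu_i,\psi\rangle=-D_i\int_\Omega
\bigl(\nabla(\rho u_i)-2u_i\nabla\rho+\rho u_iE_i\bigr)\cdot\nabla\psi\dx.
\]
\end{enumerate}
It is a weak solution of \eqref{equ:system} if, in addition, $E_i$ is given by
\eqref{equ:poisson}.
\end{definition}

No entropy inequality is imposed. Condition (i) is weaker than the usual
requirement $\sqrt\rho,\sqrt\rho\,u_i\in L^2(0,T';H^1(\Omega))$
of~\cite{GJ,ZJ}. Taking $\psi=1$ shows that the means of $u_i$ and $\rho$ are
$m_i$ and $m_0$ at all times.

\begin{theorem}[Instantaneous separation]\label{thm:separation}
Let $u$ be a weak solution of the drift problem with $m_0>0$.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on $\Omega$, $\Dmin$, $\Dmax$,
$\Lambda$ and a positive lower bound for $m_0$, such that
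\begin{equation}\label{equ:separation}
\rho(x,t)\ge\exp\bigl(-C(1+t^{-1})\bigr)
\qquad\text{for a.e. }(x,t)\in\Omega\times(0,T).
\end{equation}
\item If $\rho(\uin)\ge\sigma_0>0$, then $\rho\ge\sigma$ a.e.\ in
$\Omega\times(0,T)$, where $\sigma>0$ depends only on $\Omega$, $\Dmin$,
$\Dmax$, $\Lambda$ and $\sigma_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The power $t^{-1}$ cannot be improved. If all $D_i$ are equal and $E_i=0$, then
$\rho$ solves the heat equation. It is then at most $Ce^{-c/t}$ at interior
points of the initially saturated set.
\end{remark}

\subsection{Logarithmic distance estimates}

Set $G:=\log(\bar\kappa/\theta)\in[0,\infty]$. By \eqref{equ:theta rho},
\begin{equation}\label{equ:G rho}
G\le\log(1/\rho),\qquad\rho\ge\Dmin\bar\kappa e^{-G}.
\end{equation}
Fix a truncation level $n\in\mathbb N$. No constant below depends on $n$. For
$k\ge0$, define functions on $\Sigma$ by
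\[
g_k:=\bigl(\min\{G,n\}-k\bigr)_+,\qquad
\eta_k:=\int_0^n(s-k)_+\,\frac{(-w_{\kappa(s)})_+}{\kappa(s)}\ds,\qquad
\kappa(s):=\bar\kappa e^{-s}.
\]
The function $\eta_k$ is convex, being a superposition of positive parts of
affine functions. For $s\ge0$ we have $w_{\kappa(s)}<0$ exactly when $s<G$, and
$w_{\kappa(s)}=0$ for at most one $s$. Thus $\eta_k\in C^1(\Sigma)$, with
\begin{equation}\label{equ:eta derivative}
\frac{\partial\eta_k}{\partial u_i}
=\int_k^{k+g_k}(s-k)\frac{\ell_i(\kappa(s))}{\kappa(s)}\ds.
\end{equation}
For $s<G$, \eqref{equ:w bounds} shows that $-w_{\kappa(s)}/\kappa(s)$ lies
between $\Dmin(1-e^{s-G})$ and $2\Dmax$. Hence
\begin{equation}\label{equ:eta bounds}
\tfrac12\Dmin(1-e^{-\delta})\,g_{k+\delta}^2\le\eta_k\le\Dmax\,g_k^2
\qquad\text{for every }\delta>0.
\end{equation}
In the rest of this section, these functions are evaluated at $u(x,t)$.

\begin{proposition}\label{prop:log distance}
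Let $k_*\ge\log(2/m_0)$. For $k\ge k_*$, the function
$H_k(t):=\int_\Omega\eta_k\dx$ has a locally absolutely continuous
representative on $[0,T)$ with $H_k(0)\le\int_\Omega\eta_k(\uin)\dx$, and
\begin{equation}\label{equ:level inequality}
H_k'+c\norm{g_k^{3/2}}{H^1(\Omega)}^2\le C\int_\Omega g_k\dx.
\end{equation}
Moreover,
\begin{equation}\label{equ:integral bound}
\int_\Omega g_{k_*+1}^2\dx\le C(1+t^{-2})\qquad\text{for a.e. }t.
\end{equation}
If $G(\uin)\le k_*$, the term $t^{-2}$ may be omitted.
\end{proposition}

\begin{proof}
We first check that \eqref{equ:eta derivative} is an admissible test function.
For $\varepsilon>0$, the function $u^\varepsilon:=\rho u/\max\{\rho,\varepsilon\}$
takes values in $\Sigma$, belongs to $L^2(0,T';H^1(\Omega))$, and equals $u$ on
$\{\rho>\varepsilon\}$. This defines $\nabla u$ a.e.\ on $\{\rho>0\}$. The
product and chain rules hold on this set, and the flux there is
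$A(u)\nabla u+F$. If $f$ is Lipschitz on $\Sigma$ and vanishes on
$\{\rho\le2\varepsilon\}$, then $f(u)=\chi(\rho)f(u^\varepsilon)$ for a smooth
$\chi$ that equals $0$ on $[0,\varepsilon]$ and $1$ on $[2\varepsilon,1]$. Hence
$f(u)\in L^2(0,T';H^1(\Omega))$. By Lemma~\ref{lem:theta}, $g_k$ is Lipschitz on
$\Sigma$ and constant near $\{\rho=0\}$. So $g_k$ and
\eqref{equ:eta derivative} belong to $L^2(0,T';H^1(\Omega))$, and
Lemma~\ref{lem:chain rule} applies to $\eta_k$.

Outside $\{k<G<n\}$, the gradients of these functions vanish a.e. On this set,
$\nabla g_k=-\nabla\theta/\theta$, and \eqref{equ:eta derivative} and
\eqref{equ:left eigenvector} give
\[
\nabla\frac{\partial\eta_k}{\partial u_i}
=\frac{\ell_i(\theta)}\theta\,g_k\nabla g_k,\qquad
\sum_i\ell_i(\theta)\bigl(A(u)\nabla u\bigr)_i=\rho\beta\nabla g_k.
\]
The cross-diffusion terms therefore collapse to a single square:
\[
H_k'=-\int_{\{k<G<n\}}\frac\rho\theta\,g_k
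\Bigl(\beta|\nabla g_k|^2+\nabla g_k\cdot\sum_iD_i\pi_iE_i\Bigr)\dx.
\]
Both $\rho/\theta$ and $\beta$ lie in $[\Dmin,2\Dmax]$. Young's inequality yields
\[
H_k'+c\int_\Omega|\nabla g_k^{3/2}|^2\dx\le C\int_\Omega g_k\dx.
\]
Since $\rho\le1$ has mean $m_0$, the set $\{\rho(t)\ge m_0/2\}$ has measure at
least $m_0|\Omega|/2$. By \eqref{equ:G rho}, $g_k$ vanishes on it. The
Poincar\'e inequality now gives \eqref{equ:level inequality}.

Finally, $g_k\le\varepsilon g_k^3+C_\varepsilon$, while
$H_k\le C(\int_\Omega g_k^3\dx)^{2/3}$ by \eqref{equ:eta bounds}. It follows that
\[
H_k'+cH_k^{3/2}\le C.
\]
For large $C_1$, the function $C_1(1+t^{-2})$ is a supersolution of this
inequality and is infinite at $t=0$. So $H_{k_*}\le C_1(1+t^{-2})$, whatever
the initial value. If $G(\uin)\le k_*$, then $H_{k_*}(0)=0$ and
$H_{k_*}\le C_1$. In both cases we conclude by \eqref{equ:eta bounds} with
$\delta=1$.
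\end{proof}

\subsection{Pointwise separation}

No modulus of continuity is available yet, so we pass to a pointwise bound by
De~Giorgi iteration.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
For (i), take $k_*=\log(2/m_0)$. Fix $t_*\in(0,T)$, let $\tau=\min\{1,t_*\}$,
and let $K\ge1/\tau$. For $j\ge0$, put
\[
k_j=k_*+1+K(1-2^{-j}),\qquad\delta_j=\tfrac13(k_{j+1}-k_j),\qquad
t_j=t_*-\tfrac\tau4(1+2^{-j}),
\]
and
\[
Y_j=\frac1{K^2\tau}\int_{t_j}^{t_*}\!\!\int_\Omega g_{k_j}^2\dx\dt.
\]
By \eqref{equ:integral bound}, $Y_0\le C(K\tau)^{-2}$.

Take $k=k_j+\delta_j$ in \eqref{equ:level inequality}, multiply by a cut-off
that increases linearly from $0$ at $t_j$ to $1$ at $t_{j+1}$, and integrate.
We use \eqref{equ:eta bounds} together with
$g_{k_j+\delta_j}\le g_{k_j}^2/\delta_j$ and $1-e^{-\delta_j}\ge c2^{-j}$. For
$f:=g_{k_j+2\delta_j}$, this gives
\[
\operatorname*{ess\,sup}_{(t_{j+1},t_*)}\int_\Omega f^2\dx
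+\int_{t_{j+1}}^{t_*}\norm{f^{3/2}}{H^1(\Omega)}^2\dt\le C4^jK^2Y_j.
\]
The Gagliardo--Nirenberg inequality for $f^{3/2}$ states that
\[
\int_\Omega f^{3+4/d}\dx
\le C\norm{f^{3/2}}{H^1(\Omega)}^2\Bigl(\int_\Omega f^2\dx\Bigr)^{2/d}.
\]
Since $f\ge\delta_j$ wherever $g_{k_{j+1}}>0$, we also have
$g_{k_{j+1}}^2\le\delta_j^{-1-4/d}f^{3+4/d}$. Combining these three estimates,
\[
Y_{j+1}\le\frac{C^{j+1}}{K\tau}Y_j^{1+2/d}\le C^{j+1}Y_j^{1+2/d}.
\]
This recursion forces $Y_j\to0$ if $Y_0$ is small enough, which is the case for
$K=C_*/\tau$ with $C_*$ large. Hence $\min\{G,n\}\le k_*+1+C_*/\tau$ a.e.\ in
$\Omega\times(t_*-\tau/4,t_*)$. Since $n$ and $t_*$ are arbitrary,
\eqref{equ:separation} follows from \eqref{equ:G rho}.

For (ii), note that $m_0\ge\sigma_0$ and take $k_*=\log(2/\sigma_0)$. Then
$G(\uin)\le k_*$, so $H_k(0)=0$ for $k\ge k_*$. For $t_*\le1$, repeat the
iteration with $\tau=1$, $t_j=0$ and no cut-off in time. This bounds $G$ for
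$t\le1$. Later times are covered by (i).
\end{proof}

\section{Global regularity}\label{sec:regularity}

After any positive time, a weak solution takes its values in some
$\Sigma_\sigma$. We now show that such solutions have no singular points.

\begin{theorem}[Existence and regularity]\label{thm:regularity}
Let $\uin\colon\Omega\to\Sigma$ be measurable, with $m_0>0$. Then
\eqref{equ:system} has a global weak solution. Every global weak solution has
the following properties.
\begin{enumerate}[(i)]
\item It belongs to $C^\infty(\overline\Omega\times(0,\infty))$, and
$\norm{u}{C^k(\overline\Omega\times[\tau,\infty))}\le C_{k,\tau}$ for all
$k\in\mathbb N$ and $\tau>0$.
\item If $m_i>0$, then $u_i\ge c_\tau>0$ on $\overline\Omega\times[\tau,\infty)$.
\end{enumerate}
The constants depend on $\uin$ only through $m_1,\dots,m_N$.
\end{theorem}

\subsection{Local problems and decay of the oscillation}

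Fix $\sigma\in(0,1)$. Constants may now also depend on $\sigma$. For $z=(x,t)$,
let $Q_r(z)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. We write $(v)_Q$ for the
mean of $v$ over $Q$, and
\[
\omega(v;z,r):=\Bigl(\frac1{|Q_r|}\int_{Q_r(z)}|v-(v)_{Q_r(z)}|^2\Bigr)^{1/2},
\qquad\omega(v;r):=\omega(v;0,r).
\]

Let $\delta\ge0$ and $\delta R\le1/2$. A \emph{$\delta$-solution in $Q_R$} is a
function $v\in L^2(-R^2,0;H^1(B_R))$ with values in $\Sigma_\sigma$ that solves
\begin{equation}\label{equ:local}
\gamma(x)\,\partial_tv
=\sum_{j,l}\partial_j\bigl(a^{jl}(x)A(v)\partial_lv\bigr)+\dv F
\end{equation}
in the sense of distributions. Here $|F|\le\delta$, and the scalar $\gamma$ and
the symmetric matrix $a$ are $\delta$-Lipschitz, with $\gamma(0)=1$ and
$a(0)=I$. The function $v(rx,r^2t)$ is then an $r\delta$-solution in $Q_{R/r}$.
An \emph{ancient solution} is a function on $\R^d\times(-\infty,0)$ that is a
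$0$-solution in every $Q_R$.

Let $h$ be the function in Lemma~\ref{lem:smooth entropy}. For
$\bar v\in\Sigma_\sigma$, the relative entropy
\[
h(v|\bar v):=h(v)-h(\bar v)-h'(\bar v)\cdot(v-\bar v)
\]
is comparable to $|v-\bar v|^2$. Test \eqref{equ:local} with
$\zeta^2(h'(v)-h'(\bar v))$, where $\zeta$ is a standard cut-off. The chain
rule, \eqref{equ:coercive} and Young's inequality give
\begin{equation}\label{equ:caccioppoli}
\int_{Q_{R/2}}|\nabla v|^2\le\frac C{R^2}\int_{Q_R}|v-\bar v|^2+C\delta^2|Q_R|.
\end{equation}
Equation \eqref{equ:local} then bounds $\partial_tv$ in $L^2_tH^{-1}_x$. By the
Aubin--Lions lemma, we obtain the following compactness property.
\begin{itemize}
\item[(C)] If $v_k$ is a $\delta_k$-solution in $Q_{R_k}$, with $\delta_k\to0$
and $R_k\to\infty$, then a subsequence converges in $L^2(Q_R)$, for every $R$,
to an ancient solution.
\end{itemize}

The next lemma is the usual first step in partial regularity theory;
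compare~\cite{BRZ22,GS}.

\begin{lemma}\label{lem:decay}
There are $\varepsilon_0,\alpha\in(0,1/2)$ such that every
$\varepsilon_0^2$-solution in $Q_1$ with $\omega(v;1)\le\varepsilon_0$ satisfies
$\omega(v;r)\le Cr^\alpha$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Let $\bar v\in\Sigma_\sigma$. By interior estimates for constant coefficients,
a solution of $\partial_tf=A(\bar v)\Delta f$ in $Q_{1/2}$ with
$\int_{Q_{1/2}}|f|^2\le|Q_1|$ satisfies $\omega(f;r)\le C_0r$ for $r\le1/4$,
uniformly in $\bar v$. Fix $\vartheta<1/4$ with $C_0\vartheta<1/2$. We claim
that, if $\varepsilon_0$ is small and $0<\varepsilon\le\varepsilon_0$, every
$\varepsilon_0\varepsilon$-solution in $Q_1$ satisfies
\[
\omega(v;1)\le\varepsilon\quad\Longrightarrow\quad
\omega(v;\vartheta)\le\varepsilon/2.
\]
Otherwise this implication fails for $\delta_k$-solutions $v_k$ and numbers
$\varepsilon_k\to0$ with $\delta_k/\varepsilon_k\to0$. We may assume that
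$(v_k)_{Q_1}\to\bar v$, so that $v_k\to\bar v$ in $L^2(Q_1)$. By
\eqref{equ:caccioppoli} and the Aubin--Lions lemma, a subsequence of
$(v_k-(v_k)_{Q_1})/\varepsilon_k$ converges in $L^2(Q_{1/2})$, and its gradients
converge weakly. The limit $f$ solves $\partial_tf=A(\bar v)\Delta f$ and has
$\omega(f;\vartheta)\ge1/2$. This contradicts the choice of $\vartheta$.

Applying the claim successively to $v(\vartheta^jx,\vartheta^{2j}t)$ gives
$\omega(v;\vartheta^j)\le2^{-j}\varepsilon_0$. The lemma follows, with
$\vartheta^\alpha=1/2$.
\end{proof}

\subsection{A Liouville theorem}

We denote the essential range of an ancient solution $v$ by $K(v)$. It is a
compact subset of $\Sigma_\sigma$. The main step shows that a nonconstant
solution whose range touches a characteristic hyperplane produces a nonconstant
solution inside that hyperplane.

\begin{lemma}[Descent]\label{lem:descent}
Let $v$ be a nonconstant ancient solution, and let $w$ be a characteristic
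affine function with $\min_{K(v)}w=0$. Then there is a nonconstant ancient
solution $\tilde v$ with $K(\tilde v)\subset K(v)\cap\{w=0\}$.
\end{lemma}

\begin{proof}
We first observe that $\sup_R\omega(v;z,R)>\varepsilon_0/2$ for every $z$.
Suppose not, and let $z'$ be any other point. The symmetric difference of
$Q_R(z)$ and $Q_R(z')$ has measure $o(|Q_R|)$ as $R\to\infty$, and $v$ is
bounded. So $\omega(v;z',R)\le\varepsilon_0$ for large $R$.
Lemma~\ref{lem:decay} gives $\omega(v;z',r)\le C(r/R)^\alpha\to0$ for every $r$,
and $v$ is constant, contrary to assumption.

Choose parabolic Lebesgue points $z_k=(x_k,t_k)$ of $v$ with $w(v(z_k))\to0$.
The function $r\mapsto\omega(v;z_k,r)$ is continuous and tends to zero as
$r\to0$. It therefore equals $\varepsilon_0/2$ at some $r_k>0$. Set
\[
v_k(x,t):=v(x_k+r_kx,\,t_k+r_k^2t).
\]
Lemma~\ref{lem:decay} and summation over dyadic radii give
$|(v_k)_{Q_r}-v(z_k)|\le Cr^\alpha$ for $r\le1$. By (C), a subsequence converges
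to an ancient solution $\tilde v$ with
\[
K(\tilde v)\subset K(v),\qquad\omega(\tilde v;1)=\varepsilon_0/2,\qquad
0\le(w(\tilde v))_{Q_r}\le Cr^\alpha.
\]
In particular, $\tilde v$ is not constant. We now write $w$ and $\rho$ for
$w(\tilde v)$ and $\rho(\tilde v)$, and show that $w=0$.

For all $z=(x,t)$ near the origin with $t\le0$, we have
$\omega(\tilde v;z,1)\le\varepsilon_0$. By Lemma~\ref{lem:decay} and Campanato's
criterion, $\tilde v$ is H\"older continuous on $\overline{Q_{2r}}$ for some
$r>0$. By Remark~\ref{rem:schauder}, it is smooth on $\overline{Q_r}$. On this
cylinder, \eqref{equ:scalar} reads
\[
\kappa\,\partial_tw=\rho\Delta w-(\Delta\rho)w.
\]
Since $w\ge0$ and $w(0,0)=0$, the strong maximum principle gives $w=0$ in $Q_r$.

Away from the origin $\tilde v$ is not known to be regular, so we propagate the
zero set by a logarithmic estimate. Let
$\zeta\in C_c^\infty(\R^d\times(-\infty,0))$ and
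$L_\varepsilon=\log(w+\varepsilon)$. Testing \eqref{equ:scalar} with
$\zeta^2/(w+\varepsilon)$ yields
\begin{align*}
-\kappa\iint L_\varepsilon\,\partial_t(\zeta^2)
&=\iint\Bigl(\rho\nabla L_\varepsilon-\frac w{w+\varepsilon}\nabla\rho\Bigr)
\cdot\bigl(\zeta^2\nabla L_\varepsilon-2\zeta\nabla\zeta\bigr)\\
&\ge\frac\sigma2\iint\zeta^2|\nabla L_\varepsilon|^2-C_\zeta.
\end{align*}
The constant $C_\zeta$ is independent of $\varepsilon$, because
$\nabla\rho\in L^2_{\mathrm{loc}}$. As $\varepsilon\to0$, the functions
$\chi_\varepsilon:=L_\varepsilon/\log\varepsilon$ converge boundedly to the
indicator function $\chi$ of $\{w=0\}$. They satisfy
\[
\kappa\iint\chi_\varepsilon\,\partial_t(\zeta^2)
\ge\frac\sigma2|\log\varepsilon|\iint\zeta^2|\nabla\chi_\varepsilon|^2
-\frac{C_\zeta}{|\log\varepsilon|}.
\]
Hence $\nabla\chi=0$ and $\iint\chi\,\partial_t(\zeta^2)\ge0$ for all $\zeta$.
Thus $\chi$ is a non-increasing function of $t$ alone. It equals $1$ on $Q_r$,
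so it equals $1$ almost everywhere.
\end{proof}

\begin{proposition}[Liouville theorem]\label{prop:liouville}
Every ancient solution is constant.
\end{proposition}

\begin{proof}
Suppose not. Among the nonconstant ancient solutions, choose $v$ so that the
affine hull of $K:=K(v)$ has the smallest dimension. By
Lemma~\ref{lem:descent},
\begin{equation}\label{equ:dichotomy}
\text{every characteristic $w$ with $\min_Kw=0$ vanishes identically on $K$.}
\end{equation}
We apply this to the functions in Lemma~\ref{lem:characteristic}.

Taking $w=u_i$, we see that each $u_i$ either vanishes on $K$ or is bounded
below on $K$ by a positive constant. Discarding the vanishing species leaves a
system of the same form. At least one species remains, since $K\ne\{0\}$. We
may therefore assume that $\min_Ku_i>0$ for all $i$. If $D_i=D_j$, take
$w=u_i-su_j$ with $s=\min_Ku_i/u_j$. It follows that $u_i/u_j$ is constant on
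$K$.

Let $p_1<\dots<p_M$ be the distinct values of $1/D_i$, let $p_0=0$, and let
$U_j$ be the sum of the $u_i$ with $1/D_i=p_j$. Then
\[
w_\kappa(u)=1-\sum_{j=1}^M\frac{p_jU_j}{p_j-\kappa}.
\]
The function $\kappa\mapsto\min_Kw_\kappa$ is continuous on $(p_{j-1},p_j)$ and
tends to $-\infty$ at the right endpoint. At the left endpoint it tends to
$+\infty$ if $j\ge2$, and to $\min_K\rho\ge\sigma$ if $j=1$. It therefore has a
zero $\kappa_j\in(p_{j-1},p_j)$. By \eqref{equ:dichotomy}, $w_{\kappa_j}=0$ on
$K$. For every $u\in K$, we conclude that
\[
w_\kappa(u)\prod_{j=1}^M(p_j-\kappa)=\prod_{j=1}^M(\kappa_j-\kappa),
\]
because both sides are polynomials in $\kappa$ of degree $M$ with the same roots
and the same leading coefficient. Evaluating them at $\kappa=p_j$ shows that
each $U_j$ is constant on $K$. The ratios within each group are constant too, so
$K$ is a single point. This is a contradiction.
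\end{proof}

\subsection{Regularity up to the boundary and existence}

\begin{proposition}\label{prop:holder}
Let $u$ be a weak solution of the drift problem that takes values in
$\Sigma_\sigma$ on $\Omega\times(t_1-R^2,t_1)$, where $R\le1$. Then
\[
[u]_{C^{\alpha,\alpha/2}(\overline\Omega\times[t_1-R^2/2,\,t_1])}
\le CR^{-\alpha}.
\]
\end{proposition}

\begin{proof}
By (C) and Proposition~\ref{prop:liouville}, there is $L\ge1/\varepsilon_0$ such
that every $L^{-2}$-solution in $Q_L$ satisfies $\omega(v;1)\le\varepsilon_0$.

Let $x_0\in\overline\Omega$. If $x_0$ lies outside a fixed small neighbourhood
of $\partial\Omega$, put $X(y)=x_0+y$. Otherwise take a local parametrisation
$\Psi$ of the boundary and fold the normal coordinates:
\[
X(y',y_d)=\Psi(y')-|y_d|\,\nu(\Psi(y')).
\]
The Euclidean metric pulls back to a metric $g$ with $g_{dd}=1$ and $g_{jd}=0$
for $j<d$. Its other entries are smooth functions of $(y',|y_d|)$, so $g$ is
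Lipschitz. After an affine change of $y$, we have $X(0)=x_0$ and $g(0)=I$. In
both cases $X$ is defined on a ball $B_{r_0}$, and
$X(B_r)\supset\Omega\cap B_{cr}(x_0)$ for $r\le r_0$, with constants
independent of $x_0$.

The function $u(X(y),t)$ solves \eqref{equ:local} with $\gamma=\sqrt{\det g}$,
$a=\gamma g^{-1}$ and a bounded $F$. This holds across $\{y_d=0\}$, because the
restriction of a test function to either side is admissible in
Definition~\ref{def:weak}. Let $t_0\in[t_1-R^2/2,t_1]$ and $r=r_1R$. If the
constant $r_1$ is small enough, then
\[
v(y,s):=u\bigl(X(ry),\,t_0+r^2s\bigr)
\]
is an $L^{-2}$-solution in $Q_L$. Lemma~\ref{lem:decay} applies to $v$. Hence the
mean oscillation of $u$ over $(\Omega\cap B_s(x_0))\times(t_0-s^2,t_0)$ is at
most $C(s/R)^\alpha$ for $s\le cR$. Campanato's criterion gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
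We prove (i) and (ii) first, and existence afterwards.

Let $u$ be a global weak solution. Theorem~\ref{thm:separation} and
Proposition~\ref{prop:holder} give a uniform H\"older bound on
$\overline\Omega\times[\tau,\infty)$ for each $\tau>0$. The linear map
$u\mapsto\nabla\phi$ is bounded from $L^\infty(\Omega)$ to
$C^\alpha(\overline\Omega)$, so $F$ in \eqref{equ:matrix form} is H\"older
continuous in $x$ and $t$ as well. By Remark~\ref{rem:schauder}, so is
$\nabla u$. Alternating the elliptic and parabolic Schauder estimates on time
intervals of fixed length proves (i).

Suppose that (ii) fails. Then there are solutions $u^k$ with the given masses,
and points $(x_k,t_k)$ with $t_k\ge\tau$, such that $u_i^k(x_k,t_k)\to0$. By (i),
a subsequence of $u^k(\cdot,t_k+\cdot)$ converges smoothly on
$\overline\Omega\times[-\tau/2,0]$. In the limit, $\rho>0$, and $u_i\ge0$ has a
zero at time $0$. Regard \eqref{equ:ions}--\eqref{equ:noflux} as a linear scalar
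problem for $u_i$ with a Robin boundary condition. The strong maximum principle
and Hopf's lemma give $u_i\equiv0$, which contradicts $m_i>0$.

For existence we use Amann's theorem \cite[Sections~14--15]{Ama} in the
following form. Let the fields $E_i$ be smooth and independent of $t$, and let
$p>\max\{d,2\}$. Let $\mathcal O\subset\R^N$ be the open set on which $\rho>0$
and the eigenvalues of $A$ have positive real part. Every datum in
$W^{1,p}(\Omega)$ that maps $\overline\Omega$ into $\mathcal O$ generates a
maximal solution of the drift problem. It is continuous in $W^{1,p}(\Omega)$ and
smooth for $t>0$. It is global if, on bounded time intervals, it stays bounded
in $W^{1,p}(\Omega)$ and away from $\partial\mathcal O$.

If the datum lies in the interior of $\Sigma$, then $u_i>0$ by the maximum
principle. By Theorem~\ref{thm:separation}(ii), the solution stays in some
$\Sigma_\sigma$, which is a compact subset of $\mathcal O$.
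Proposition~\ref{prop:holder} and Remark~\ref{rem:schauder} bound its gradient
away from $t=0$. So the solution is global.

Now approximate $\uin$ in $L^2(\Omega)$ by smooth data with values in the
interior of $\Sigma$. Starting from the $k$th datum, solve successively on the
intervals $[j/k,(j+1)/k]$, with $\phi$ frozen at its value at time $j/k$. This
gives weak solutions $u^k$ of drift problems with $|E_i^k|\le\Lambda$. Omit the
index $k$ and put $J_i=\rho\nabla u_i-u_i\nabla\rho$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Bigl(\sum_iu_i\log u_i+\rho\log\rho\Bigr)\dx
=-\sum_iD_i\int_\Omega\Bigl(\frac{|J_i|^2}{\rho u_i}+J_i\cdot E_i\Bigr)\dx.
\]
Thus $J_i$ is bounded in $L^2(\Omega\times(0,T'))$ for every $T'$, uniformly in
$k$. Since $\nabla\rho=-\sum_iJ_i$ and $\nabla(\rho u_i)=J_i+2u_i\nabla\rho$, all
norms in Definition~\ref{def:weak} are bounded. By
Theorem~\ref{thm:separation}(i) and Proposition~\ref{prop:holder}, a subsequence
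converges locally uniformly on $\overline\Omega\times(0,\infty)$. The frozen
fields then converge to those given by \eqref{equ:poisson}, and the limit is a
global weak solution of \eqref{equ:system}.
\end{proof}

\section{Uniqueness and long-time behaviour}\label{sec:consequences}

We now draw two consequences of separation and regularity.

\subsection{Uniqueness for unsaturated data}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $\uin\in C(\overline\Omega;\Sigma)$ satisfy
$\min_{\overline\Omega}\rho(\uin)>0$. Then \eqref{equ:system} has exactly one
global weak solution, and it is continuous on $\overline\Omega\times[0,\infty)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:separation}(ii), all weak solutions take values in a fixed
$\Sigma_\sigma$. In particular, they belong to $L^2(0,T';H^1(\Omega))$ for every
$T'$. We first show that each of them satisfies
\begin{equation}\label{equ:initial layer}
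\norm{u(t)-\uin}{L^\infty}+\sqrt t\,\norm{\nabla u(t)}{L^\infty}\to0
\qquad\text{as }t\downarrow0.
\end{equation}
Fix $x_0\in\overline\Omega$ and $R\le1$. Put $\bar u=\uin(x_0)$ and
$\zeta(x)=e^{-|x-x_0|/R}$. Lemmas~\ref{lem:chain rule} and
\ref{lem:smooth entropy}, with $|\nabla\zeta|\le\zeta/R$, give
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\zeta\,h(u|\bar u)\dx
\le\frac C{R^2}\int_\Omega\zeta\,h(u|\bar u)\dx+CR^d.
\]
By Gronwall's lemma,
\[
\sup_{0<t\le R^2}R^{-d}\int_\Omega\zeta|u-\bar u|^2\dx
\le CR^{-d}\int_\Omega\zeta|\uin-\bar u|^2\dx+CR^2\le\varepsilon(R)^2,
\]
where $\varepsilon(R)\to0$ as $R\to0$, uniformly in $x_0$. By
Proposition~\ref{prop:holder}, the H\"older seminorms of $u$ and $F$ on
$\overline\Omega\times[R^2/2,R^2]$ are at most $CR^{-\alpha}$. The Schauder
estimate for $u-\bar u$ at scale $R$ therefore yields
\[
|u(x_0,R^2)-\bar u|+R\,|\nabla u(x_0,R^2)|\le C(\varepsilon(R)+R).
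\]
This proves \eqref{equ:initial layer}.

Let $u$ and $\tilde u$ be two weak solutions. Their difference $v=u-\tilde u$ has
mean zero, and the difference of their fluxes is $\nabla(A(u)v)+\mathcal R$, where
\[
\mathcal R=-\bigl(\nabla A(u)\bigr)v+\bigl(A(u)-A(\tilde u)\bigr)\nabla\tilde u
+F-\tilde F.
\]
With $b(t):=1+\norm{\nabla u(t)}{L^\infty}+\norm{\nabla\tilde u(t)}{L^\infty}$, we
have $\norm{\mathcal R}{L^2}\le Cb\norm v{L^2}$. Let $\varphi$ solve
$-\Delta\varphi=v$ with $\partial_\nu\varphi=0$. Then
\[
\partial_t\nabla\varphi=-\nabla(A(u)v)-\mathbb P\mathcal R,
\]
where $\mathbb P$ is the $L^2$-orthogonal projection onto gradients.

Choose a smooth symmetric matrix field $S(x)$ uniformly close to
$h''(\uin(x))$. By \eqref{equ:coercive} and \eqref{equ:initial layer}, $S$ is
positive definite and $\xi\cdot SA(u)\xi\ge c|\xi|^2$ for small $t$. Put
$y(t)=\int_\Omega S\nabla\varphi:\nabla\varphi\dx$. Integrating by parts, we find
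\begin{align*}
\tfrac12y'&=\int_\Omega\dv(S\nabla\varphi)\cdot A(u)v\dx
-\int_\Omega S\nabla\varphi:\mathbb P\mathcal R\dx\\
&\le-c\norm v{L^2}^2+Cb\norm v{L^2}\norm{\nabla\varphi}{L^2}\le Cb^2y.
\end{align*}
By \eqref{equ:initial layer}, $y'\le y/(2t)$ for small $t$, so $y/\sqrt t$ is
non-increasing there. On the other hand, $v(0)=0$ and
$\partial_tv\in L^2(0,1;H^1(\Omega)')$ give $y(t)\le Ct$. Hence $y=0$, and
$u=\tilde u$ on a short time interval.

If the maximal interval of coincidence were $[0,t_*]$ with $t_*<\infty$, the
same argument would apply to the continuous unsaturated datum $u(t_*)$ and
extend it. So $u=\tilde u$ for all times.
\end{proof}

\subsection{Exponential relaxation}

A species with $m_i=0$ vanishes identically and can be discarded. We therefore
assume that all masses are positive.

\begin{theorem}[Exponential convergence]\label{thm:exponential}
Let $m_0,m_1,\dots,m_N>0$. Then $\mathcal E$ has a unique minimiser $u^\infty$
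among the functions $\Omega\to\Sigma$ with means $m_1,\dots,m_N$. There are
constants $c_0,C_k>0$, depending only on $\Omega$, the coefficients and the
masses, such that every global weak solution with these masses satisfies
\[
\norm{u(t)-u^\infty}{C^k(\overline\Omega)}\le C_ke^{-c_0t}
\qquad\text{for all }t\ge1,\ k\in\mathbb N.
\]
\end{theorem}

\begin{proof}
The admissible set is closed, bounded and convex in $L^2(\Omega)$, and
$\mathcal E$ is continuous on it. Since $(s\log s)''\ge1$ on $(0,1]$, the
functional $\mathcal E-\frac12\norm{\cdot}{L^2}^2$ is convex. So the minimiser
exists and is unique. Comparison with the midpoint of $u$ and $u^\infty$ gives
\begin{equation}\label{equ:energy controls}
\tfrac14\norm{u-u^\infty}{L^2}^2\le\mathcal E(u)-\mathcal E(u^\infty).
\end{equation}

For $t\ge1$, Theorems~\ref{thm:separation} and~\ref{thm:regularity} show that $u$
is smooth and $\rho u_i\ge c$. Hence \eqref{equ:energy identity} holds, and
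$\frac{\mathrm d}{\mathrm dt}\mathcal E(u)\le-c\norm{\nabla\mu}{L^2}^2$. Let
$\bar\mu$ be the mean of $\mu$. Since $u-u^\infty$ has mean zero, convexity and
the Poincar\'e inequality give
\begin{align*}
\mathcal E(u)-\mathcal E(u^\infty)
&\le\int_\Omega(\mu-\bar\mu)\cdot(u-u^\infty)\dx-\tfrac12\norm{u-u^\infty}{L^2}^2\\
&\le\tfrac12\norm{\mu-\bar\mu}{L^2}^2\le C\norm{\nabla\mu}{L^2}^2.
\end{align*}
By Gronwall's lemma and \eqref{equ:energy controls},
$\norm{u(t)-u^\infty}{L^2}\le Ce^{-2c_0t}$ for some $c_0>0$. The bounds in
Theorem~\ref{thm:regularity}(i) pass to $u^\infty$. Interpolation between $L^2$
and a sufficiently high Sobolev norm completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}

The first lemma is a version of the chain rule of Alt and Luckhaus~\cite{AL}.

\begin{lemma}\label{lem:chain rule}
Let $u\in H^1(0,T;H^1(\Omega)')$ take values in a compact convex set, with
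$u(0)=\uin$. Let $\eta$ be convex and $C^1$ on this set, and assume that
$\eta'(u)\in L^2(0,T;H^1(\Omega))$. If $\zeta\ge0$ is Lipschitz in $(x,t)$, then
$t\mapsto\int_\Omega\zeta\eta(u)\dx$ agrees a.e.\ with an absolutely continuous
function $H$ on $[0,T]$, and
\[
H'=\langle\partial_tu,\zeta\eta'(u)\rangle+\int_\Omega\eta(u)\,\partial_t\zeta\dx,
\qquad H(0)\le\int_\Omega\zeta(\cdot,0)\,\eta(\uin)\dx.
\]
\end{lemma}

\begin{proof}
Set $u=\uin$ for $t<0$, and write $u_s=u(\cdot,t-s)$ for $s>0$. By convexity,
\[
\eta'(u_s)\cdot(u-u_s)\le\eta(u)-\eta(u_s)\le\eta'(u)\cdot(u-u_s).
\]
Multiply by $\zeta\chi(t)/s$, where $0\le\chi\in C_c^\infty(0,T)$, and integrate.
As $s\downarrow0$, we have $(u-u_s)/s\to\partial_tu$ in $L^2(0,T;H^1(\Omega)')$,
and the two outer terms have the same limit. This gives the formula for $H'$.
The second inequality alone, with $0\le\chi\in C_c^\infty([0,T))$, gives the
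bound for $H(0)$.
\end{proof}

The same argument gives the formula for the derivative of
$\int\gamma\zeta\eta(v)\dx$ when $v$ solves \eqref{equ:local} and $\zeta$ has
compact support in space.

The next lemma plays the role of the glued entropy of~\cite{BRZ20,BRZ22}.

\begin{lemma}\label{lem:smooth entropy}
For every $\sigma\in(0,1)$, there are a smooth function $h$ on $\Sigma_\sigma$
and a constant $c>0$ such that
\begin{equation}\label{equ:coercive}
\xi\cdot h''(u)\xi\ge c|\xi|^2,\qquad\xi\cdot h''(u)A(u)\xi\ge c|\xi|^2
\qquad\text{for }u\in\Sigma_\sigma,\ \xi\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Take $h=\sum_i(u_i+\varepsilon)\log(u_i+\varepsilon)+\rho\log\rho$ with
$\varepsilon\in(0,1)$. The first bound is clear. Put $s=\rho^{-1}\sum_j\xi_j$
and $\hat\xi_i=\xi_i+(u_i+\varepsilon/2)s$. Then
$\sum_i\hat\xi_i=(1+N\varepsilon/2)s$, so $|s|+|\xi|\le C_N|\hat\xi|$. Moreover,
\begin{align*}
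\xi\cdot h''A\xi
&=\sum_i\frac{D_i\rho}{u_i+\varepsilon}
\bigl(\xi_i+(u_i+\varepsilon)s\bigr)(\xi_i+u_is)
=\sum_i\frac{D_i\rho}{u_i+\varepsilon}
\Bigl(\hat\xi_i^2-\frac{\varepsilon^2s^2}4\Bigr)\\
&\ge\frac{\sigma\Dmin}2|\hat\xi|^2-\frac{N\Dmax}4\,\varepsilon s^2.
\end{align*}
It remains to choose $\varepsilon$ small.
\end{proof}

\begin{remark}[Linear theory]\label{rem:schauder}
Let $\bar u\in\Sigma_\sigma$ and $B=h''(\bar u)^{1/2}$. By \eqref{equ:coercive},
$BA(u)B^{-1}$ has positive definite symmetric part for $u$ near $\bar u$,
uniformly in $\bar u$. In particular, the eigenvalues of $A(\bar u)$ have
positive real part. Suppose that $u\in C^{\alpha,\alpha/2}$ takes values in
$\Sigma_\sigma$. On small cylinders, a constant change of unknowns then makes
the linear system
\[
\partial_tv=\dv\bigl(A(u)\nabla v+F\bigr),\qquad
\bigl(A(u)\nabla v+F\bigr)\cdot\nu=0,
\]
strongly parabolic. We use the Schauder theory for such systems, in the interior
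and at the boundary; see \cite{Cam,DZ} and \cite[Chapter~VII]{LSU}. It states
that the $C^{\alpha,\alpha/2}$ norms of a weak solution $v$ and of $\nabla v$ on
a smaller cylinder are at most
$C(\norm v{L^2}+\norm F{C^{\alpha,\alpha/2}})$. Each further derivative of
$A(u)$ and $F$ in the parabolic H\"older scale gives one further derivative
of $v$.
\end{remark}

\end{document}
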